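\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title[Ground states at the binding threshold]{Ground states at the binding threshold\\ for all critical charges below $N-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An atom or molecule ceases to bind its $N$-th electron strictly when the total nuclear charge is lowered to a critical value $Z_c\leq N-1$. We prove that a ground state exists at $Z_c$ whenever $Z_c<N-1$, as conjectured by Gridnev. For atoms the nuclear mass is arbitrary. At the remaining value $Z_c=N-1$ the ground state is known to be absent in several cases. We show that this is not a general rule, by constructing a molecule with three spin-$\frac12$ electrons that has $Z_c=2$ and a ground state at threshold.
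\end{abstract}

\maketitle

\section{Introduction and main results}

We study $N\geq2$ electrons attracted by point nuclei of total charge $Z>0$. In suitable units, and with $p_i=-{\rm i}\nabla_i$, the Hamiltonian is
\begin{equation}\label{eq:ham}
H_Z^{(N)}=\sum_{i=1}^N\big(p_i^2-V(x_i)\big)+\sum_{i<j}\frac1{|x_i-x_j|}+\mu\Big(\sum_{i=1}^Np_i\Big)^2 .
\end{equation}
Two situations are treated together. For an \emph{atom}, $V(x)=Z/|x|$, the $x_i$ are measured from the nucleus, and $\mu\geq0$ is the ratio of the electron mass to the nuclear mass. For a \emph{molecule}, $\mu=0$ and
$$
V(x)=Z\sum_k\frac{\zeta_k}{|x-y_k|}\,,
$$
with finitely many fixed points $y_k\in\R^3$ and fixed weights $\zeta_k>0$ of sum one. Each electron has $q\geq1$ spin states, so \eqref{eq:ham} acts in the space $\cH_N=\bigwedge^NL^2(\R^3;\C^q)$ of anti-symmetric functions. We write $E_Z^{(N)}$ for the infimum of its spectrum and put $E_Z^{(0)}=0$. A \emph{ground state} is an eigenfunction in $\cH_N$ with eigenvalue $E_Z^{(N)}$.

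We rely on two classical facts. The HVZ theorem \cite{RS} says that the essential spectrum of $H_Z^{(n)}$ is $[E_Z^{(n-1)},\infty)$. Hence $E_Z^{(n)}\leq E_Z^{(n-1)}$, and a ground state exists if the inequality is strict. Zhislin's theorem \cite{Zh,LS} says that
\begin{equation}\label{eq:zh}
E_Z^{(n)}<E_Z^{(n-1)}\qquad\text{if}\quad Z>n-1 .
\end{equation}
(The usual proof of \eqref{eq:zh} adds a distant electron in a real radial orbital to a truncated ground state of $n-1$ electrons. It also covers $\mu>0$, because such an orbital has zero mean momentum.)

We call $Z_c>0$ a \emph{critical charge} if it is a boundary point of the open set $\{Z:\ E_Z^{(N)}<E_Z^{(N-1)}\}$. There may be more than one, and by \eqref{eq:zh} each of them satisfies $Z_c\leq N-1$. At $Z_c$ the ground state energy touches the essential spectrum. The question is whether it is still an eigenvalue, or whether the last electron has drifted off to infinity.

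M. and T. Hoffmann-Ostenhof and Simon \cite{HOS} proved that the singlet state of the two-electron atom survives at $Z_c$. Another proof is due to Frank, Lieb and Seiringer \cite{FLS}. Gridnev \cite{G} obtained a ground state for every $N$, with finite nuclear mass, provided that $N-2<Z_c<N-1$. He conjectured that the lower bound is superfluous (see also \cite[Section 1]{BFLS}). Bellazzini, Frank, Lieb and Seiringer \cite{BFLS} introduced the integer $K\in\{1,\dots,N-1\}$ determined by
\begin{equation}\label{eq:K}
E_{Z_c}^{(N)}=E_{Z_c}^{(N-1)}=\dots=E_{Z_c}^{(N-K)}<E_{Z_c}^{(N-K-1)} .
\end{equation}
For atoms with $\mu=0$ they proved existence under the condition $Z_c<N-K$, which they expected to be optimal. Under the same condition Hundertmark, Jex and Lange \cite{HJL} proved stretched exponential decay, and they indicated an extension to nuclei at least as heavy as all the electrons together.

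Our first result is Gridnev's conjecture. Its hypothesis does not involve $K$.

\begin{thm}[Existence at threshold]\label{thm:exist}
Let $Z_c<N-1$ be a critical charge of an atom or a molecule. Then $H_{Z_c}^{(N)}$ has a ground state, and the space of ground states is finite dimensional. If $Z_m\to Z_c$, then every sequence of normalized ground states of $H_{Z_m}^{(N)}$ has a subsequence that converges in $H^1$ to a ground state of $H_{Z_c}^{(N)}$.
\end{thm}

The hypothesis $Z_c<N-1$ cannot be omitted. For the atom with $\mu=0$, $q=2$ and $N=3$, Liang \cite{Li} has shown that $E_2^{(3)}=E_2^{(2)}$ and that there is no ground state at $Z=2$. An earlier result of this kind, for the two-electron triplet $S$-sector, is in \cite{HO}. For bosons and fixed nuclei, Goto \cite{Go1} proved that there is never a ground state when $Z=N-1$ and $E_Z^{(N)}=E_Z^{(N-1)}$.

These results suggest that a ground state exists at $Z_c$ \emph{if and only if} $Z_c<N-1$. Our second result is that for fermions this is false.

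\begin{thm}[A ground state at $Z_c=N-1$]\label{thm:example}
Let $(q,N)=(2,3)$ or $(q,N)=(1,2)$. There is a molecule for which $Z_c=N-1$ is a critical charge and $H_{Z_c}^{(N)}$ has a ground state.
\end{thm}

\begin{remark}
By \eqref{eq:zh} and \eqref{eq:K} one always has $Z_c\leq N-K$. For atoms with $\mu=0$, the part of the conjecture left open by \cite{BFLS} is therefore the case $K\geq2$, $Z_c=N-K$, in which the core that remains after the ionization is neutral. We do not know whether $K\geq2$ occurs for atoms. Strict convexity of the energy in the number of bound electrons would exclude it, but convexity is unproved for atoms and fails for some molecules \cite{DLN}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:exist} applies to bosons without change. Together with \cite{Go1} it shows that for bosons and fixed nuclei the condition $Z_c<N-1$ is both necessary and sufficient.
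\end{remark}

\begin{remark}
A fermionic version of the result of \cite{Go1}, phrased in terms of the total nuclear charge, was announced in the preprint \cite{Go2}. We do not use it. Theorem \ref{thm:example} shows that it cannot hold for arbitrary configurations of fixed nuclei. Our example has many nuclei with small fractional charges, and we do not decide whether a fermionic \emph{atom} can have a ground state at $Z_c=N-1$.
\end{remark}

\section{Strategy of the proof}

As in \cite{FLS,BFLS}, we measure the size of a configuration $x=(x_1,\dots,x_N)$ by
$$
r=r(x)=\max_i|x_i| ,
$$
and we bound the size of ground states uniformly near $Z_c$. With $K$ as in \eqref{eq:K}, the decisive quantity is
\begin{equation}\label{eq:gamma}
\gamma=(N-K-Z_c)+\frac{K-1}2 .
\end{equation}
It is a lower bound for the strength of the Coulomb barrier felt by the outermost electron. The first term is the net charge of the core, and it is this term that has to be positive in \cite{BFLS}. The second term comes from the other $K-1$ electrons outside the core, none of which can be farther than $2r$ from the outermost one. (This elementary observation is familiar from the work of Ruskai \cite{Ru} and Sigal \cite{Si} on highly negative ions.) Since $Z_c\leq N-K$,
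\begin{equation}\label{eq:gammapos}
\gamma=\frac{N-K-Z_c}2+\frac{N-1-Z_c}2>0\qquad\text{if}\quad Z_c<N-1 .
\end{equation}

\begin{thm}[Uniform bound on the radius]\label{thm:radius}
Let $Z_c<N-1$ be a critical charge and let $0<a<2\sqrt{\gamma/(1+\mu)}$. There are $C,\tau>0$ such that, for $|Z-Z_c|\leq\tau$, every normalized ground state $\psi$ of $H_Z^{(N)}$ satisfies
$$
\int e^{2a\sqrt r}\,|\psi|^2\,dx\leq C .
$$
\end{thm}

The passage from such a bound to existence is standard. We state it in the form that is also needed in Section \ref{sec:example}.

\begin{lem}[Compactness]\label{lem:comp}
Let $H_m$ and $H$ be of the form \eqref{eq:ham}, with the same $\mu$ and the same nuclear positions, and let the nuclear charges of $H_m$ converge to those of $H$. Let $\psi_m$ be normalized ground states of $H_m$ with $\sup_m\int r^s|\psi_m|^2\,dx<\infty$ for some $s>0$. Then a subsequence converges in $H^1$ to a ground state of $H$.
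\end{lem}

\begin{proof}
By Hardy's inequality, the quadratic forms of $H_m+C$ and $H+C$ are uniformly equivalent to the squared $H^1$ norm when $C$ is large, and the form of $H_m-H$ tends to zero uniformly on bounded subsets of $H^1$. Hence the ground state energies converge, and $(\psi_m)$ is a minimizing sequence for $H$ that is bounded in $H^1$. By Rellich's theorem and the moment bound, a subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit is normalized and, by weak lower semicontinuity, a minimizer. The form norms therefore converge, which gives strong convergence in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The last assertion follows from Theorem \ref{thm:radius} and Lemma \ref{lem:comp}. By the definition of $Z_c$ and the HVZ theorem there is a sequence $Z_m\to Z_c$ along which ground states exist, so there is one at $Z_c$. Taking $Z_m=Z_c$ shows that the unit sphere of the space of ground states is compact.
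\end{proof}

Theorem \ref{thm:radius} rests on two lemmas. From now on $\Phi$ denotes an element of $\cH_N\cap H^1$ (with $N$ replaced by the number of electrons under discussion), and expectation values are understood as quadratic forms.

\begin{lem}[Operator inequality]\label{lem:op}
Let $Z_c<N-1$ be a critical charge and let $0<\gamma'<\gamma$. There are $\rho,\tau>0$ such that
$$
\langle\Phi|H_Z^{(N)}-E_Z^{(N-1)}|\Phi\rangle\geq\gamma'\int\frac{|\Phi|^2}r\,dx
$$
whenever $|Z-Z_c|\leq\tau$ and $\Phi$ is supported in $\{r\geq\rho\}$.
\end{lem}

The second lemma is a version of Agmon's estimate \cite{Ag}. Its use at a threshold, with a repulsive tail in place of a spectral gap, follows \cite{HJL}. We fix once and for all smooth functions $f,g\geq0$ on $[0,\infty)$ with
$$
f^2+g^2=1,\qquad f=1\ \text{on}\ [0,1],\qquad f=0\ \text{on}\ [2,\infty).
$$

\begin{lem}[Weighted estimate]\label{lem:agmon}
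Let $H$ be of the form \eqref{eq:ham}, with any number of electrons, and let $H\psi=E\psi$, $\|\psi\|=1$. Let $U$ be bounded and continuous on $[\rho,\infty)$, and assume that
$$
\langle\xi\psi|H-E|\xi\psi\rangle\geq\int U(r)\,|\xi\psi|^2\,dx
$$
for every bounded, real Lipschitz function $\xi=\xi(r)$ that vanishes for $r\leq\rho$. If $F\in C^1[\rho,\infty)$ satisfies $(1+\mu)F'^2\leq(1-\eta)U$ for some $0<\eta<1$, then
$$
\int_{\{r\geq2\rho\}}U(r)\,e^{2F(r)}|\psi|^2\,dx\leq C ,
$$
where $C$ depends only on $\mu$, $\rho$, $\eta$ and $F$.
\end{lem}

\begin{proof}
At almost every point, exactly one of the vectors $\nabla_ir$ is non-zero, and it has length one. The eigenvalue equation therefore gives
$$
\langle\xi\psi|H-E|\xi\psi\rangle=(1+\mu)\int\xi'(r)^2|\psi|^2\,dx .
$$
Take $\xi=g(r/\rho)\,e^{\min\{F,M\}}$. For $r\geq2\rho$ we have $(1+\mu)\xi'^2\leq(1-\eta)U\xi^2$, while for $r\leq2\rho$ the function $\xi'$ is bounded uniformly in $M$. Thus $\eta\int_{\{r\geq2\rho\}}U\xi^2|\psi|^2\,dx$ is bounded uniformly in $M$. Let $M\to\infty$.
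\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Choose $b>a$ and $\gamma'$ with $(1+\mu)b^2/4<\gamma'<\gamma$. Since $E_Z^{(N)}\leq E_Z^{(N-1)}$, Lemma \ref{lem:op} allows us to apply Lemma \ref{lem:agmon} with $U=\gamma'/r$ and $F=b\sqrt r$. It remains to note that $e^{2a\sqrt r}\leq Cr^{-1}e^{2b\sqrt r}$.
\end{proof}

Lemma \ref{lem:op} is proved in Section \ref{sec:op}, using the partition of unity of Section \ref{sec:part}. Section \ref{sec:example} contains the proof of Theorem \ref{thm:example}.

\section{A partition of unity}\label{sec:part}

All functions constructed in this section are locally Lipschitz on $\R^{3N}\setminus\{0\}$ and homogeneous of degree zero. Their gradients are therefore bounded by $C_\epsilon/r$.

We first single out an electron that is almost the outermost one. For $0<\epsilon<1/3$ let
\begin{equation}\label{eq:theta}
\theta_j(x)=\frac{\big(|x_j|-(1-\epsilon)r\big)_+}{\Big(\sum_{i=1}^N\big(|x_i|-(1-\epsilon)r\big)_+^2\Big)^{1/2}}\,,\qquad 1\leq j\leq N .
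\end{equation}
The denominator is at least $\epsilon r$, and $\sum_j\theta_j^2=1$. The function $\theta_j$ vanishes unless $|x_j|>(1-\epsilon)r$, and it is symmetric in the variables other than $x_j$. All $\theta_j$ are locally constant on the open set where only one electron satisfies $|x_i|\geq(1-\epsilon)r$.

\begin{prop}[Partition of unity]\label{prop:part}
Let $1\leq n\leq N-1$ and $0<\epsilon<1/3$. There are real functions $\Lambda_j$, $1\leq j\leq N$, and $\Lambda_A$, $A\subset\{1,\dots,N\}$, $|A|\leq n-1$, whose squares sum to one and which have the following properties.
\begin{enumerate}
\item $\Lambda_j$ is symmetric in the variables other than $x_j$. If $\Lambda_j(x)\neq0$, then $|x_j|\geq(1-\epsilon)r$, and $|x_i|\leq2\epsilon r$ for at least $n$ indices $i\neq j$.
\item $\Lambda_A$ is symmetric in the variables $x_i$, $i\in A$. If $\Lambda_A(x)\neq0$, then $|x_i|\geq\epsilon r/2$ for all $i\notin A$.
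\end{enumerate}
\end{prop}

\begin{proof}
Let $r_n(x)$ be the $n$-th smallest of the numbers $|x_1|,\dots,|x_N|$. This is a symmetric Lipschitz function. (Ordered radii are also used in \cite{HJL}.) For every $j$ and every subset $A$ put
$$
\Lambda_j=f\Big(\frac{r_n}{\epsilon r}\Big)\theta_j ,\qquad
\Lambda_A=g\Big(\frac{r_n}{\epsilon r}\Big)\prod_{i\in A}f\Big(\frac{2|x_i|}{\epsilon r}\Big)\prod_{i\notin A}g\Big(\frac{2|x_i|}{\epsilon r}\Big).
$$
The squares sum to one, and the symmetries are evident. If $\Lambda_j\neq0$, then $r_n<2\epsilon r<(1-\epsilon)r<|x_j|$, which gives (1). If $\Lambda_A\neq0$, then $|x_i|>\epsilon r/2$ for $i\notin A$, and $|x_i|<\epsilon r<r_n$ for $i\in A$. The latter forces $|A|\leq n-1$.
\end{proof}

\section{Proof of Lemma \ref{lem:op}}\label{sec:op}

We begin by showing that the nuclear motion does not interfere with the removal of electrons. For $A\subset\{1,\dots,N\}$ let $I_A$ be the sum of all potential terms in \eqref{eq:ham} that involve an electron outside $A$. If $\Psi\in H^1$ is anti-symmetric in the electrons of $A$, then
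\begin{equation}\label{eq:drop}
\langle\Psi|H_Z^{(N)}|\Psi\rangle\geq\langle\Psi|E_Z^{(|A|)}+I_A|\Psi\rangle .
\end{equation}
Indeed, $H_Z^{(N)}-I_A$ commutes with the momenta $p_j$, $j\notin A$, so we may treat these as fixed vectors with sum $P$. Let $k=|A|$. The substitution $p_i\mapsto p_i-\mu(1+k\mu)^{-1}P$ for all $i\in A$ is implemented by a phase factor that is symmetric in these electrons. It turns $H_Z^{(N)}-I_A$ into
$$
H_Z^{(k)}+\frac{\mu}{1+k\mu}P^2+\sum_{j\notin A}p_j^2\ \geq\ E_Z^{(k)} ,
$$
which proves \eqref{eq:drop}.

\begin{proof}[Proof of Lemma \ref{lem:op}]
We use Proposition \ref{prop:part} with $n=N-K$ and with $\epsilon$ so small that
\begin{equation}\label{eq:eps}
\frac{N-K}{1+2\epsilon}+\frac{K-1}2-\frac{Z_c}{1-\epsilon}>\gamma' .
\end{equation}
By the IMS formula \cite{CFKS},
$$
\langle\Phi|H_Z^{(N)}|\Phi\rangle\geq\sum_\Lambda\big\langle\Lambda\Phi\big|H_Z^{(N)}-C_\epsilon r^{-2}\big|\Lambda\Phi\big\rangle ,
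$$
where $\Lambda$ runs through the partition and $C_\epsilon$ may depend on $\mu$. Let $d$ be the largest distance of a nucleus from the origin, and assume that $\rho>2d/\epsilon$.

Consider first $\Lambda_j\Phi$. On its support, $N-K$ of the other electrons are within distance $(1+2\epsilon)r$ of $x_j$, and the remaining $K-1$ are within distance $2r$. By \eqref{eq:drop}, with $A$ the complement of $\{j\}$, we may replace $H_Z^{(N)}-C_\epsilon r^{-2}$ by its lower bound
$$
E_Z^{(N-1)}+\frac1r\left(\frac{N-K}{1+2\epsilon}+\frac{K-1}2-\frac{Z}{1-\epsilon-d/r}-\frac{C_\epsilon}r\right).
$$
By \eqref{eq:eps}, the bracket is at least $\gamma'$ if $\tau$ is small and $\rho$ is large.

Next consider $\Lambda_A\Phi$. The energies are continuous in $Z$. By \eqref{eq:K} there is thus a $\delta>0$ such that, for small $\tau$ and $|Z-Z_c|\leq\tau$,
$$
E_Z^{(|A|)}\geq E_Z^{(N-K-1)}\geq E_Z^{(N-1)}+\delta .
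$$
Now \eqref{eq:drop} gives the lower bound
$$
E_Z^{(N-1)}+\delta-\frac{NZ}{\epsilon r/2-d}-\frac{C_\epsilon}{r^2}\,,
$$
which exceeds $E_Z^{(N-1)}+\gamma'/r$ if $\rho$ is large. Summing over the partition completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

In this section $\mu=0$, $q\in\{1,2\}$ and $N=q+1$. At $Z=N-1$ there is no Coulomb barrier, and we replace it by a centrifugal one. For one particle in a short-range potential it is well known that a level with non-zero angular momentum is still an eigenvalue when it reaches the threshold \cite{KS}. Our task is to find a neutral molecule whose first anionic bound state has a symmetry that forbids the extra electron to leave in an $s$-wave.

If $q=1$, let $a_1=-a_2$ be two points at distance one and let $G=\{1,-1\}$. If $q=2$, let $a_1,a_2,a_3$ be the vertices of an equilateral triangle of side one centered at the origin, and let $G\subset SO(3)$ be the group of the six rotations that preserve it. In both cases $|a_j|<1$, the group $G$ induces every permutation of the $a_j$, and $0$ is the only $G$-invariant vector in $\R^3$. We let $O\in G$ act on wave functions by $x_i\mapsto Ox_i$ for all $i$, leaving the spins untouched. The average over $G$ is denoted by $\Pi$. It is the orthogonal projection onto the invariant functions.

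From now on $\theta_j$ is the function \eqref{eq:theta} with $\epsilon=1/4$. Multiplication by $\theta_j$ or by a function of $r$ commutes with $\Pi$.

\subsection{The inner molecule}
We start with $N$ weak nuclei that are far apart, a regime that was exploited for a different purpose by Di Marino, Lewin and Nenna \cite{DLN}. Let $t_\pm=q\pm\frac14$. For $t\in T=[t_-,t_+]$ and large $R$ put
$$
v_t(x)=\sum_{j=1}^N\frac{z}{|x-Ra_j|}\,,\qquad z=2\sqrt{t/R}\,.
$$
Let $h_t^{(k)}$ be the $k$-electron Hamiltonian with $V=v_t$, and let $e_t^{(k)}$ be its ground state energy. The two lowest eigenvalues of $p^2-z/|x|$ are $-t/R$ and $-t/(4R)$.

If $\Phi$ is supported in $\{r\geq2R\}$, then $v_t(x_j)\leq4Nz/r$ on the support of $\theta_j\Phi$. The IMS formula and \eqref{eq:drop} therefore give, for $1\leq k\leq N$ and with an absolute constant $C$,
\begin{equation}\label{eq:outer}
\langle\Phi|h_t^{(k)}-e_t^{(k-1)}|\Phi\rangle\geq\int\Big(\frac{k-1}2-4Nz-\frac Cr\Big)\frac{|\Phi|^2}r\,dx .
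\end{equation}

\begin{lem}\label{lem:inner}
If $R$ is sufficiently large, then
\begin{enumerate}
\item[(a)] $e_t^{(q)}<e_t^{(q-1)}$ for all $t\in T$;
\item[(b)] $e_{t_+}^{(N)}<e_{t_+}^{(q)}$;
\item[(c)] if $t=t_-$, or if $t\in T$ and $\Pi\Phi=\Phi$, then
$$
\langle\Phi|h_t^{(N)}-e_t^{(q)}|\Phi\rangle\geq\frac1{10}\int\frac{|\Phi|^2}{R+r}\,dx .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Error terms refer to $R\to\infty$ and are uniform in $t$. The numbers $b_k=-kt+k(k-1)/2$ satisfy
$$
b_k-b_{k-1}\leq-\tfrac34\quad\text{for}\ 1\leq k\leq q,\qquad b_N-b_q=q-t .
$$
Let $\ell=R^{3/4}$. Then $z^{-1}\ll\ell\ll R$, and both $\ell^{-2}$ and $z/\ell$ are $o(1/R)$. Let $\varphi$ be the ground state of $p^2-z/|x|$. A Slater determinant of $k$ copies of $\varphi$, cut off at radius $\ell$ and centered at distinct nuclei, shows that
\begin{equation}\label{eq:upper}
R\,e_t^{(k)}\leq b_k+o(1),\qquad k\leq N .
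\end{equation}

For lower bounds, let $\chi_j(x)=f(|x-Ra_j|/\ell)$ for $1\leq j\leq N$, and $\chi_0(x)=\prod_jg(|x-Ra_j|/\ell)$. For large $R$ the squares of these functions sum to one. We localize a $k$-electron function $\Phi$ into the pieces
$$
\Phi_\sigma=\prod_{i=1}^k\chi_{\sigma(i)}(x_i)\,\Phi,\qquad\sigma:\{1,\dots,k\}\to\{0,\dots,N\},
$$
at a cost of $o(1/R)\|\Phi\|^2$. Say that electron $i$ sits at the nucleus $\sigma(i)$ if $\sigma(i)\geq1$, and that it is free otherwise. Up to $o(1/R)$, the one-body energy of an electron is at least $-t/R$ if it sits at a nucleus, and at least $0$ if it is free. Two electrons at different nuclei repel by at least $1/(R+4\ell)$. Two at the same nucleus repel by at least $1/(4\ell)\gg1/R$, so such pieces obey all the lower bounds below. For any other piece, with $m$ occupied nuclei,
\begin{equation}\label{eq:lower}
R\,\langle\Phi_\sigma|h_t^{(k)}|\Phi_\sigma\rangle\geq(b_m-o(1))\|\Phi_\sigma\|^2 .
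\end{equation}
If $k\leq q$, then $b_m\geq b_k$, and so $Re_t^{(k)}=b_k+o(1)$. This gives (a). Together with \eqref{eq:upper} for $k=N$, it also gives (b).

To prove (c), let $k=N$ and suppose first that $\Phi$ is supported in $\{r\leq4R\}$. If $m\leq q$, then some electron is free. Its repulsion from any other electron is at least $1/(8R)$, and this was not counted in \eqref{eq:lower}. So $b_m$ may be replaced by $b_q+\frac18$.

If $m=N$, then $\sigma$ is a permutation. For $t=t_-$ we simply use $b_N=b_q+\frac14$. For $\Pi\Phi=\Phi$, consider the spin tensors
$$
w_\sigma=\int\prod_{i=1}^N\varphi(x_i-Ra_{\sigma(i)})\,\Phi_\sigma(x)\,dx\ \in(\C^q)^{\otimes N} .
$$
The functions $\varphi$ and $f(|\cdot|/\ell)$ are radial, $\Phi$ is invariant, and $G$ induces all permutations of the nuclei. Hence $w_\sigma$ does not depend on $\sigma$. The anti-symmetry of $\Phi$ then implies that this tensor is totally anti-symmetric, and since $N>q$ it vanishes. Thus $\Phi_\sigma$ is orthogonal to the lowest eigenspace of $\sum_i(p_i^2-z/|x_i-Ra_{\sigma(i)}|)$, and we gain the spectral gap $3t/(4R)$ of this operator. So $b_N$ may be replaced by
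$$
b_N+\tfrac34t=b_q+q-\tfrac14t>b_q+\tfrac18 .
$$
In all cases we obtain
$$
\langle\Phi|h_t^{(N)}-e_t^{(q)}|\Phi\rangle\geq\big(\tfrac18-o(1)\big)R^{-1}\|\Phi\|^2 .
$$

For general $\Phi$, apply this bound to $f(r/2R)\Phi$, and apply \eqref{eq:outer} with $k=N$ to $g(r/2R)\Phi$. The localization error is at most $CR^{-2}$ and is supported in $\{r\leq4R\}$, so it is $o(1)/(R+r)$. This proves (c).
\end{proof}

We fix $R$ so large that Lemma \ref{lem:inner} holds and that $Nz\leq\frac12$ on $T$. Constants may now depend on $R$.

\subsection{Restoring neutrality}
The missing charge
$$
Q_t=q-Nz\in[\tfrac12,q]
$$
will be distributed over a large sphere.

\begin{lem}\label{lem:cage}
For every $L>0$ there is a finitely supported, $G$-invariant probability measure on the sphere $\{|x|=L\}$ whose Coulomb potential $W$ satisfies
\begin{equation}\label{eq:cage}
W\leq\min\{L^{-1},|x|^{-1}\}+L^{-1}p^2
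\end{equation}
in the sense of forms, and $\big|W(x)-|x|^{-1}\big|\leq CL^2|x|^{-3}$ for $|x|\geq2L$.
\end{lem}

\begin{proof}
Take finitely supported probability measures on the sphere that converge weakly to the uniform measure, and average them over $G$. Their dipole moments are invariant vectors and hence zero, so Taylor's formula gives the pointwise bound.

By Newton's theorem the uniform measure has the potential $\min\{L^{-1},|x|^{-1}\}$. The map $y\mapsto|\cdot-y|^{-1}$ is continuous with values in $L^{3/2}$ of any ball, so the potentials converge in $L^{3/2}_{\rm loc}$. Because of the pointwise bound, the differences tend to zero in $L^{3/2}(\R^3)$. By Sobolev's inequality, \eqref{eq:cage} holds for all but finitely many members of the sequence.
\end{proof}

For large $L$ we set
$$
V_t=v_t+Q_tW .
$$
This is the potential of a molecule of total charge $q=N-1$. Its nuclear positions do not depend on $t$, and its charges are positive and continuous in $t$. Let $H_t^{(k)}$ and $E_t^{(k)}$ be the corresponding Hamiltonians and energies. Unless indicated otherwise, constants are independent of $t$ and $L$. By \eqref{eq:cage} and Hardy's inequality,
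\begin{equation}\label{eq:pert}
h_t^{(k)}-\frac CL\big(h_t^{(k)}+C\big)\leq H_t^{(k)}\leq h_t^{(k)},\qquad k\leq N .
\end{equation}
We write $y=(x_1,\dots,x_q)$, and $|y|$ denotes its Euclidean norm.

\begin{lem}\label{lem:neutral}
There are $\delta,C>0$ such that, for all large $L$ and all $t\in T$, the operator $H_t^{(q)}$ has a normalized $G$-invariant ground state $\phi$ with
$$
H_t^{(q)}-E_t^{(q)}\geq\delta\big(1-|\phi\rangle\langle\phi|\big),\qquad\int|y|^2|\phi|^2\,dy\leq C .
$$
\end{lem}

\begin{proof}
For $q$ electrons with $q$ spin states, a ground state is unique if it exists. It is the positive ground state of the operator without symmetry constraint \cite[Section XIII.12]{RS}, multiplied by the spin singlet if $q=2$. In particular it is $G$-invariant.

By Lemma \ref{lem:inner}(a) and the HVZ theorem, the first two min-max values of $h_t^{(q)}$ are distinct. They are continuous in $t$, so their difference has a positive lower bound on $T$. By \eqref{eq:pert} the same is true for $H_t^{(q)}$, uniformly for large $L$. This gives $\phi$ and $\delta$.

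By \eqref{eq:outer} with $k=q$ and Lemma \ref{lem:inner}(a), there are $\rho,\delta'>0$ such that $h_t^{(q)}\geq e_t^{(q)}+2\delta'$ on functions supported in $\{r\geq\rho\}$. By \eqref{eq:pert}, $H_t^{(q)}\geq E_t^{(q)}+\delta'$ on these functions when $L$ is large. Lemma \ref{lem:agmon} with $U=\delta'$ and $F=\sqrt{\delta'}\,r/2$ gives the moment bound.
\end{proof}

\subsection{The distant electron}
Let $P$ be the projection onto $\phi$ in the first $q$ electrons, and let $P^\perp=1-P$.

\begin{lem}\label{lem:far}
There are $\rho_0,C>0$ such that the following holds for all large $L$ and all $t\in T$. If $\Phi$ is supported in $\{r\geq\rho_0\}$ and $\Psi=\theta_N\Phi$, then
$$
\langle\Phi|H_t^{(N)}-E_t^{(q)}|\Phi\rangle\geq N\Big\langle\Psi\Big|\,p_N^2+\frac q{|x_N|}-V_t(x_N)-\frac C{|x_N|^3}+\frac\delta2P^\perp\Big|\Psi\Big\rangle .
$$
\end{lem}

\begin{proof}
By the IMS formula and anti-symmetry, the left side equals
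$$
N\Big\langle\Psi\Big|H_t^{(N)}-E_t^{(q)}-\sum_j|\nabla\theta_j|^2\Big|\Psi\Big\rangle .
$$
On the support of $\Psi$ we have $\frac34r\leq|x_N|\leq r$, and hence $|y|\leq2|x_N|$. The localization error is at most $C/r^2$, and it vanishes unless $|y|\geq\frac34r$. For $\rho_0\geq1$ it is thus at most $C|y|^2/|x_N|^3$. Moreover, the convexity of $s\mapsto s^{-1/2}$ gives
$$
\frac1{|x_N-x_i|}\geq\frac1{|x_N|}+\frac{x_N\cdot x_i}{|x_N|^3}-\frac{|x_i|^2}{2|x_N|^3}\,.
$$
By Lemma \ref{lem:neutral}, the left side in the lemma is therefore at least
$$
N\Big\langle\Psi\Big|\,p_N^2+\frac q{|x_N|}-V_t(x_N)+\delta P^\perp+J\Big|\Psi\Big\rangle ,
$$
where
$$
J=\frac{x_N\cdot\sum_{i\leq q}x_i-C|y|^2}{|x_N|^3}\ \mathbf 1_{\{|y|\leq2|x_N|\}} .
$$

Fix $x_N$ and regard $J$ as an operator in $y$. We have $|J|\leq C|y|/|x_N|^2$, so $\|J\|\leq C/|x_N|$ and $\|J\phi\|\leq C/|x_N|^2$. The integral of $\sum_ix_i|\phi|^2$ over the ball $\{|y|\leq2|x_N|\}$ is a $G$-invariant vector and hence zero. Thus $\langle\phi|J|\phi\rangle\geq-C/|x_N|^3$. Applying the Schwarz inequality to the off-diagonal terms, we find
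$$
J\geq-\Big(\frac C{|x_N|^3}+\frac C{\delta|x_N|^4}\Big)P-\Big(\frac\delta4+\frac C{|x_N|}\Big)P^\perp .
$$
The claim follows if $\rho_0$ is large.
\end{proof}

We will use repeatedly that $N\int U(r)|\Psi|^2\,dx=\int U(r)|\Phi|^2\,dx$ for functions $U$ of $r$.

\begin{lem}\label{lem:nobind}
Let $L$ be sufficiently large. If $t=t_-$, or if $t\in T$ and $\Pi\Phi=\Phi$, then $\langle\Phi|H_t^{(N)}-E_t^{(q)}|\Phi\rangle\geq0$.
\end{lem}

\begin{proof}
Since $\sum_ja_j=0$, we have
\begin{equation}\label{eq:vt}
\big|v_t(x)-Nz/|x|\big|\leq C|x|^{-3}\qquad\text{for}\ |x|\geq2R .
\end{equation}
For $L\geq2q$, the bound \eqref{eq:cage} and Hardy's inequality give
$$
p^2+Q_t\Big(\frac1{|x|}-W\Big)\geq\frac1{8|x|^2}+\frac12\Big(\frac1{|x|}-\frac1L\Big)_+ .
$$
We insert these two bounds into Lemma \ref{lem:far}. If $\rho$ is larger than a constant independent of $L$, the Hardy term absorbs the terms of order $|x_N|^{-3}$. For $\Phi_2=g(r/\rho)\Phi$ we obtain
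$$
\langle\Phi_2|H_t^{(N)}-E_t^{(q)}|\Phi_2\rangle\geq\frac12\int\Big(\frac1r-\frac1L\Big)_+|\Phi_2|^2\,dx\geq\frac1{8\rho}\int_{\{r\leq2\rho\}}|\Phi_2|^2\,dx ,
$$
provided that $L\geq4\rho$. For $\Phi_1=f(r/\rho)\Phi$ and $\rho\geq R$, Lemma \ref{lem:inner}(c) and \eqref{eq:pert} give
$$
\langle\Phi_1|H_t^{(N)}-E_t^{(q)}|\Phi_1\rangle\geq\Big(\frac1{30\rho}-\frac CL\Big)\|\Phi_1\|^2 .
$$
The localization error is at most $C'\rho^{-2}\int_{\{r\leq2\rho\}}|\Phi|^2\,dx$, with an absolute constant $C'$. We first fix $\rho$ so large that also $C'\rho^{-2}\leq1/(40\rho)$. Then we take $L$ so large that $1/(30\rho)-C/L\geq1/(40\rho)$. The sum of the three contributions is non-negative.
\end{proof}

\subsection{Reaching the threshold}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix $L$ so large that the preceding lemmas hold and that $E_{t_+}^{(N)}<E_{t_+}^{(q)}$. This is possible by Lemma \ref{lem:inner}(b) and \eqref{eq:pert}. Constants may now depend on $L$. The set
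$$
B=\{t\in T:\ E_t^{(N)}<E_t^{(q)}\}
$$
is open in $T$ and contains $t_+$. By Lemma \ref{lem:nobind} it does not contain $t_-$. Hence $t_*=\inf B$ does not belong to $B$, that is,
\begin{equation}\label{eq:tstar}
E_{t_*}^{(N)}=E_{t_*}^{(N-1)} .
\end{equation}
Choose $t_m\in B$ with $t_m\to t_*$, and let $\psi_m$ be normalized ground states of $H_{t_m}^{(N)}$. The function $\Pi\psi_m$ is invariant and solves the same eigenvalue equation, with an eigenvalue below $E_{t_m}^{(q)}$. Lemma \ref{lem:nobind} implies that $\Pi\psi_m=0$.

Now let $\Phi$ be supported in $\{r\geq\rho\}$ and satisfy $\Pi\Phi=0$. Then $\Psi=\theta_N\Phi$ also satisfies $\Pi\Psi=0$. Write $P\Psi=\phi\otimes u$. Since $\phi$ is invariant, the average of $u$ over $G$ vanishes. Consequently $u$ has mean zero on almost every sphere centered at the origin, and
$$
\langle\Psi|p_N^2|\Psi\rangle\geq\int_{\R^3}|\nabla u|^2\geq2\int\frac{|P\Psi|^2}{|x_N|^2}\,dx .
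$$
For large $\rho$ we have $\delta/2\geq2/|x_N|^2$ on the support of $P^\perp\Psi$. By Lemma \ref{lem:cage} and \eqref{eq:vt}, we also have $|V_t(x_N)-q/|x_N||\leq C|x_N|^{-3}$ on the support of $\Psi$. Lemma \ref{lem:far} now yields, for a large $\rho$ and all $t\in T$,
$$
\langle\Phi|H_t^{(N)}-E_t^{(q)}|\Phi\rangle\geq N\int\Big(\frac2{|x_N|^2}-\frac C{|x_N|^3}\Big)|\Psi|^2\,dx\geq\frac32\int\frac{|\Phi|^2}{r^2}\,dx .
$$
This applies to $\Phi=\xi(r)\psi_m$. Since $(6/5)^2<3/2$, we can use Lemma \ref{lem:agmon} with $U=\frac32r^{-2}$ and $F=\frac65\ln r$, and we conclude that
$$
\sup_m\int r^{2/5}|\psi_m|^2\,dx<\infty .
$$
By Lemma \ref{lem:comp}, $H_{t_*}^{(N)}$ has a ground state.

The molecule with potential $V_{t_*}$ has total charge $N-1$ and satisfies \eqref{eq:tstar}. By \eqref{eq:zh}, it binds $N$ electrons strictly as soon as its charges are multiplied by any factor larger than one. Thus $Z_c=N-1$ is a critical charge for this molecule.
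\end{proof}

\end{document}
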